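# EFT Corrections to the Ringdown of Near-Extremal Charged Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Effective Field Theory (EFT) corrections to the frequencies and amplitudes of the zero damped modes of near-extremal Reissner–Nordström black holes. Boyce and Santos obtained the frequencies to first order in the surface gravity $\kappa$, and found in them no sign of the breakdown of EFT near extremal horizons. We show that this breakdown appears in the amplitudes. The relative four-derivative correction to the axial amplitudes grows as $1/\kappa$, while the polar correction stays small. At low temperature the correction dominates the late-time signal outside the black hole and changes its decay from $t^{-2\ell-1}$ to approximately $t^{-2\ell}$. We also find the $\mathcal O(\kappa^2)$ frequency shifts in all four sectors in closed form. For the corrections generated by the electron, each of the dominant axial amplitudes changes sign at a calculable temperature. The Einstein–Maxwell limit of our formulae reproduces published numerical excitation factors.

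## 1 Introduction

Heavy fields affect a large black hole through higher-derivative terms in the gravitational action. Their effects are normally suppressed by the square of the ratio of a microscopic length to the horizon radius. Extremal horizons are an exception. There the same terms shift the scaling dimensions of near-horizon deformations away from integers, and can produce tidal forces that grow like the inverse temperature [1, 2]. It is natural to ask whether an observer outside the black hole can see this.

Boyce and Santos [3] addressed the question using the quasinormal modes (QNMs) of the Reissner–Nordström (RN) black hole. They found the corrections to the zero damped modes (ZDMs) analytically at order $\kappa$. These vanish for polar modes and for the Riemann–Maxwell coupling, and the $\mathcal O(\kappa^2)$ terms were seen only numerically. Axial deformations produce large tidal forces and polar ones do not, but the two sectors showed comparable frequency shifts. The authors therefore suggested that an imprint on classical observables is unlikely.

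Other recent work has studied EFT corrections to the frequencies of rapidly rotating black holes [4, 5], their amplification near exceptional points [6], and the static response of extremal charged black holes [7]. Without EFT corrections, higher-order ZDM frequencies of a test scalar on RN were obtained in [8], and gravitational ZDM excitation factors were computed numerically in [9].

In this paper we show that the imprint exists. Let $Q$ be the charge, $j$ the overtone number, and $h=\ell+\delta h$ the AdS$_2$ weight of the dominant tower of ZDMs. At fixed temperature, the amplitudes of these modes in the retarded Green function obey

$$
\frac{\mathcal A_j}{\mathcal A_j^{\rm EM}}\simeq 1+\frac{\delta h}{2\kappa Q\,(\ell+j)}\,, \tag{1.1}
$$

where EM denotes Einstein–Maxwell theory. At four-derivative order, $\delta h$ is non-zero only in the axial sector. Along the way we extend the frequency formula of [3] by one order in $\kappa$.

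Several ingredients are known in other settings. Inverse-square potentials with integer index lose their leading tail [10], whereas a generic weight gives $t^{-2h}$ decay [11]. QNM poles can be cancelled at Matsubara frequencies [12, 13], and the thermal factor responsible is familiar in holography [14]. The role of the inner horizon in scattering was emphasised in [15], and first corrections to AdS$_2$ correlators were studied in [16]. We combine these ideas and apply them to the coupled gravito-electromagnetic perturbations of the EFT.

Our derivation uses matched asymptotic expansions at fixed $\ell\ge2$, order by order in the EFT couplings. Sec. 2 reviews the Einstein–Maxwell problem and isolates the factor that controls the amplitudes. Sec. 3 derives the corrected frequencies and amplitudes. Sec. 4 compares them with published data, sums the modes, and applies the result to the Standard Model.

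## 2 Quasinormal Modes in Einstein–Maxwell Theory

### 2.1 The Moncrief Equation

We use the units of [3], in which the Lagrangian is $\frac14R-\frac14F_{ab}F^{ab}$. The RN solution has metric function $f=1-2M/r+Q^2/r^2$ and electric field $Q/r^2$, with $Q>0$. Define

$$
\Lambda=\ell(\ell+1)\,,\qquad \mu^2=\Lambda-2\,,\qquad {\rm d}r_*={\rm d}r/f\,.
$$

Perturbations proportional to $e^{-i\omega t}$ split into a polar $(+)$ and an axial $(-)$ sector. Each has two master variables $Z_g$, $g=1,2$, which obey [17, 18]

$$
\partial_{r_*}^2Z_g+\left(\omega^2-fV_g^\pm\right)Z_g=0\,. \tag{2.1}
$$

The potentials are positive outside the horizon [18]. At extremality,

$$
V_2^-=\frac{\Lambda}{r^2}-\frac{(2\ell+4)Q}{r^3}+\frac{4Q^2}{r^4}\,,
$$

and the corresponding static solution that decays at infinity is

$$
u(r)=\frac{(\ell+1)r-2Q}{(\ell-1)\,r}\left(\frac{Q}{r-Q}\right)^{\ell}. \tag{2.2}
$$

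### 2.2 Zero Damped Modes

As $\kappa\to0$, each parity sector has two towers of ZDMs [3, 19],

$$
\omega\simeq-i\kappa\,(h_g+j)\,,\qquad h_1=\ell+2\,,\quad h_2=\ell\,,\quad j=0,1,\dots \tag{2.3}
$$

Since EFT corrections can mix $Z_1$ and $Z_2$, we treat them as a two-component vector. The retarded Green function $G(\omega;r,r')$ solves (2.1) with source $-\delta(r_*-r_*')$. A pole at $\omega_j$ contributes $\mathcal A_je^{-i\omega_jt}$ to $G(t)$, where the amplitude is $\mathcal A_j=-i\,{\rm Res}\,G$.

Let $y$ be a radial coordinate with a simple zero at the horizon. Let $Z_{\rm in}$ and $Z_{\rm up}$ be the $2\times2$ matrix solutions that behave there as $y^{-i\omega/2\kappa}\,\mathbb 1$ and $y^{+i\omega/2\kappa}\,\mathbb 1$. Let $Z_{\rm out}$ be any basis of solutions outgoing at infinity, continued if necessary through its cut on the negative imaginary axis. Write

$$
Z_{\rm out}=Z_{\rm in}\,C_{\rm in}+Z_{\rm up}\,C_{\rm up}\,.
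$$

The Wronskian $W[X,Y]=X^T\partial_{r_*}Y-(\partial_{r_*}X)^TY$ is conserved. It gives $W[Z_{\rm in},Z_{\rm out}]=2i\omega\,C_{\rm up}$, and $W[Z_{\rm out},Z_{\rm out}]=0$ implies that $C_{\rm in}^TC_{\rm up}$ is symmetric. For $r>r'$ we therefore have

$$
-2i\omega\,G=Z_{\rm out}(r)\,C_{\rm up}^{-1}Z_{\rm in}^T(r')
=Z_{\rm out}(r)\,(C_{\rm in}^TC_{\rm up})^{-1}Z_{\rm out}^T(r')-Z_{\rm out}(r)\,C_{\rm in}^{-1}Z_{\rm up}^T(r')\,. \tag{2.4}
$$

The Frobenius recursion for $Z_{\rm in}$ has denominators $n(n-i\omega/\kappa)$, so $Z_{\rm in}/\Gamma(1-i\omega/\kappa)$ is entire in $\omega$. The same holds for $Z_{\rm up}$ with $\omega\to-\omega$. Hence

$$
C_{\rm up}=\Gamma(-i\omega/\kappa)\,\hat C_{\rm up}\,,\qquad C_{\rm in}=\Gamma(i\omega/\kappa)\,\hat C_{\rm in}\,,
$$

where the hatted matrices are analytic near the ZDMs. We will find that $\hat C_{\rm in}$ is invertible there, so the last term in (2.4) has no poles. By the reflection formula, the remaining term is

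$$
G_{\rm pole}=\frac{i}{2\pi\kappa}\,\sinh\!\left(\frac{\pi\omega}{\kappa}\right)Z_{\rm out}(r)\,(\hat C_{\rm in}^T\hat C_{\rm up})^{-1}Z_{\rm out}^T(r')\,. \tag{2.5}
$$

This argument needs only a conserved Wronskian and the Frobenius form of the solutions at the horizon. It therefore also applies to the EFT, whose linearised equations follow from an action.

The weights in (2.3) are integers, so at leading order the ZDMs sit on zeros of the sinh. Their amplitudes are set by their small distance from these zeros, and to find them we need the frequencies through $\mathcal O(\kappa^2)$.

## 3 Quasinormal Modes in EFT Corrected Theories

### 3.1 EFT Corrections to the Reissner–Nordström Black Hole

After field redefinitions, the parity-preserving action is [3, 20]

$$
S=\int{\rm d}^4x\sqrt{-g}\left[\tfrac14R-\tfrac14F_{ab}F^{ab}+c_6R^{abcd}F_{ab}F_{cd}+c_7(F_{ab}F^{ab})^2+c_8F_{ab}F^{bc}F_{cd}F^{da}+\dots\right]. \tag{3.1}
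$$

The dots stand for higher-order operators that preserve parity and are even in $F$. We write $c$ for a typical coupling and assume $|c|\ll Q^2$.

The corrected black hole can be put in the form

$$
{\rm d}s^2=-f\,{\rm d}t^2+\frac{{\rm d}\rho^2}{f}+r(\rho)^2{\rm d}\Omega_2^2\,,\qquad f=\frac{\rho^2-\epsilon^2}{P(\rho)}\,,
$$

with horizons at $\rho=\pm\epsilon$. At fixed $Q$, the solution is analytic in $\rho$ and $M$ near the extremal horizon at each order in the couplings. Thus $M-M_{\rm ext}\propto\epsilon^2+\mathcal O(\epsilon^4)$. In the throat, where $\rho=\mathcal O(\epsilon)$, every background scalar equals its extremal horizon value plus a multiple of $\rho$, up to $\mathcal O(\epsilon^2)$. In particular,

$$
P=L^2+\lambda\rho+\mathcal O(\epsilon^2)\,, \tag{3.2}
$$

which defines the AdS$_2$ radius $L$ and a second length $\lambda$. The outer and inner surface gravities are $\kappa=\epsilon/P(\epsilon)$ and $\kappa_-=\epsilon/P(-\epsilon)$.

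It follows that $\epsilon=L^2\kappa\,(1+\lambda\kappa+\dots)$, and so

$$
M-M_{\rm ext}\propto\kappa^2\left(1+2\lambda\kappa+\dots\right).
$$

The length $\lambda$ is therefore fixed by thermodynamics. Normalise the entropy $\sigma$ so that ${\rm d}M=\kappa\,{\rm d}\sigma$. Expanding $M(\sigma)$ about its minimum gives

$$
\lambda=-\frac{M'''}{3(M'')^2}\bigg|_{\rm ext}. \tag{3.3}
$$

For RN, $M=(s+Q^2/s)/2$ with $s=\sqrt{2\sigma}=r_+$. To first order, the mass shift at fixed entropy and charge is minus the integral of the new terms in the Lagrangian, evaluated on RN [21]:

$$
\delta M=-\int_s^\infty r^2\left[2c_6\frac{Q^2}{r^4}\,\partial_r^2f+(4c_7+2c_8)\frac{Q^4}{r^8}\right]{\rm d}r
=\frac{c_6Q^2}{s^3}-\frac{(7c_6+4c_7+2c_8)\,Q^4}{5s^5}\,.
$$

At $s=Q=1$ the uncorrected derivatives are $M''=1$, $M'''=-6$ and $M''''=45$. The minimum moves by $\delta\sigma=-\delta M'$, so (3.3) gives

$$
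\delta\lambda=-\tfrac13\delta M'''-4\,\delta M''-9\,\delta M'\,.
$$

This combination equals $2$ for $s^{-3}$ and $10$ for $s^{-5}$. Restoring $Q$, we obtain

$$
\lambda=2Q-\frac{4\,(3c_6+2c_7+c_8)}{Q}\,. \tag{3.4}
$$

Operators built from $F$ alone can be treated to all orders. Let $\mathcal H(D,B)$ be the energy density for parallel fields $D$ and $B$, and let $E=\partial_D\mathcal H$. The background has $D=Q/r^2$, $\rho=r+{\rm const}$, and $\partial_r(rf)=1-2r^2\mathcal H$. At the extremal horizon $r=r_0$, where $2r_0^2\mathcal H=1$, define

$$
q^2=r_0^2DE\,,\qquad n_+=\frac DE\,\partial_D^2\mathcal H\,,\qquad n_-=\frac ED\,\partial_B^2\mathcal H\,.
$$

Differentiating the equation for $f$ twice gives

$$
L^2=\frac{r_0^2}{2q^2-1}\,,\qquad \lambda=\frac{2r_0}{3}\,\frac{2q^2-1+2n_+q^2}{(2q^2-1)^2}\,. \tag{3.5}
$$

For (3.1), set $\alpha=c_7+c_8/2$ and $\beta=c_8/4$. Then

$$
\mathcal H=\tfrac12(D^2+B^2)-4\alpha(D^2-B^2)^2-16\beta D^2B^2\,,
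$$

and

$$
\frac{r_0}{Q}=q=1-\frac{4\alpha}{Q^2}\,,\qquad n_+=1-\frac{32\alpha}{Q^2}\,,\qquad n_-=1-\frac{32\beta}{Q^2}\,. \tag{3.6}
$$

Eq. (3.5) now gives $\lambda=2Q-8\alpha/Q$, in agreement with (3.4).

### 3.2 EFT Corrections to the Moncrief Equation

We need the perturbation equations in the throat through order $\epsilon$. We start on AdS$_2\times S^2$, keeping the operators built from $F$ alone (see [22] for master equations in such theories). We set $r_0=1$ and use Regge–Wheeler gauge, which for $\ell\geq2$ is complete and covariant in two dimensions. Indices $a,b$ now refer to those two dimensions.

**Axial sector.** Let ${\rm d}\phi\to{\rm d}\phi+v(\theta)\,b_a{\rm d}x^a$ and $\delta A=a\,v\sin^2\!\theta\,{\rm d}\phi$. Here $v\propto P_\ell'(\cos\theta)$, and $v^2\sin^2\theta$ has unit average. With $H=\star{\rm d}b$, the quadratic Lagrangian is

$$
\mathcal L^-=\tfrac18H^2+DaH-\tfrac18\mu^2b_ab^a-\frac{D}{2E}(\nabla a)^2-\tfrac12\Lambda\,(\partial_B^2\mathcal H)\,a^2\,.
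$$

Introduce a scalar $p$ and replace the first two terms by $pH-2(p-Da)^2$. The field $b_a$ is then algebraic, and eliminating it gives $-2(\nabla p)^2/\mu^2$. With $p=\mu\xi/2$ and $a=\sqrt{E/D}\,\chi$, we obtain

$$
\mathcal L^\pm=-\tfrac12\left[(\nabla\xi)^2+(\nabla\chi)^2+(\mu\xi-2q\chi)^2+\Lambda n_\pm\chi^2\right] \tag{3.7}
$$

with the lower sign.

**Polar sector.** The metric is $g_{ab}{\rm d}x^a{\rm d}x^b+X{\rm d}\Omega_2^2$ and the potential is $A_a{\rm d}x^a$. Treat the electric flux $p$ as an independent field, and let $\partial_i$ and $\Delta$ act on the unit sphere. Up to total derivatives, and to the order needed,

$$
\begin{aligned}
4\mathcal L={}&XR_{(2)}+\frac{(\nabla X)^2}{2X}+2-\Delta\ln X-4X\mathcal H(p/X,0)+4p\star{\rm d}A\\
&+\tfrac14\left[({\rm tr}\,g^{-1}\partial_ig)^2-{\rm tr}\,(g^{-1}\partial_ig)^2\right]-\frac{2D}{E}\,g^{ab}\partial_iA_a\partial_iA_b\,.
\end{aligned}
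$$

Take $(\delta g_{ab},\delta A_a,\delta X,\delta p)=(\gamma_{ab},\,a_a,\,K,\,D(K+\chi/q))\,Y_\ell$, and set $w=\mu^2K/2-2q\chi$. The quadratic part is

$$
\begin{aligned}
4\mathcal L^+={}&\gamma^{ab}\left(\nabla_a\nabla_bK-g_{ab}\Box K+g_{ab}w\right)+\tfrac14\Lambda\left(\gamma^2-\gamma_{ab}\gamma^{ab}\right)+\tfrac12(\nabla K)^2-2n_+\chi^2\\
&+4D(K+\chi/q)\star{\rm d}a-\frac{2\Lambda D}{E}\,a_aa^a\,.
\end{aligned}
$$

Both $\gamma_{ab}$ and $a_a$ are algebraic. Using $\int(\nabla_a\nabla_bK)^2=\int[(\Box K)^2+(\nabla K)^2/L^2]$, their elimination gives, respectively,

$$
\frac1\Lambda\left[\frac{(\nabla K)^2}{L^2}-2\nabla w\cdot\nabla K-2w^2\right]\qquad\text{and}\qquad-\frac2\Lambda\big(\nabla(qK+\chi)\big)^2.
$$

With $\xi=\mu K/2$ and $L^{-2}=2q^2-1$, the total is (3.7) with the upper sign, up to an overall factor $1/\Lambda$.

**Weights.** In each sector, the two values of $h(h-1)$ are thus the eigenvalues of

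$$
\frac{1}{2q^2-1}\begin{pmatrix}\mu^2&-2q\mu\\-2q\mu&4q^2+\Lambda n_\pm\end{pmatrix}. \tag{3.8}
$$

For $q=n_\pm=1$ these are the weights in (2.3). First-order perturbation theory gives

$$
\delta h_g^\pm=(\delta n_\pm-8\,\delta q)\,\frac{k(k^2-1)}{4k^2-1}\,,
$$

where $k=\ell+1$ for $g=1$ and $k=\ell$ for $g=2$. Substituting (3.6),

$$
\delta h_g^+=0\,,\qquad \delta h_g^-=\frac{8(4c_7+c_8)}{Q^2}\,\frac{k(k^2-1)}{4k^2-1}\,. \tag{3.9}
$$

This reproduces the $\mathcal O(\kappa)$ frequency shifts in Eq. (3.23) of [3]. We also take from that equation the fact that $c_6$ gives no shift at this order, so that (3.9) is the complete four-derivative result.

**The remaining terms.** Now restore all other EFT operators and the dependence of the background on $\rho$. Each adds small, local, covariant terms to the quadratic action. The fields $b_a$, $\gamma_{ab}$ and $a_a$ entered above through non-degenerate algebraic quadratic forms. They can therefore still be eliminated, order by order, without inverting a differential operator. What remains is a local action for two scalars, built from $g_{ab}$ and $\rho$.

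At order $\epsilon^0$, an invariant operator on AdS$_2$ scalars is a polynomial in $\Box$. The usual EFT field redefinitions reduce it to a canonical kinetic term and a constant mass matrix. We call the eigenfields $Z_g$ and write $m_g^2L^2=h_g(h_g-1)$.

At order $\epsilon$ the action is linear in $\rho$. Since $\nabla_a\nabla_b\rho=\rho\,g_{ab}/L^2$ at this order, only $\rho$ and $\nabla_a\rho$ appear. Terms containing a single $\varepsilon^{ab}\nabla_a\rho\nabla_b\propto\partial_t$ are forbidden by time reversal. Using the leading equations of motion, we are left with

$$
\rho\,Z_gZ_{g'}\qquad\text{and}\qquad\nabla\rho\cdot(Z_1\nabla Z_2-Z_2\nabla Z_1)\,.
$$

The second reduces to the first on integrating by parts.

The first is itself redundant. Set $L=1$. For any scalar $Z$,

$$
\Box(\rho Z)=\rho\Box Z+2\nabla\rho\cdot\nabla Z+2\rho Z\,,\qquad
\Box(\nabla\rho\cdot\nabla Z)=\nabla\rho\cdot\nabla\Box Z+2\rho\Box Z\,.
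$$

When $\Box Z_{g'}=m_{g'}^2Z_{g'}$, these imply

$$
(\Box-m_g^2)\left[2\nabla\rho\cdot\nabla Z_{g'}+(m_g^2-m_{g'}^2)\rho Z_{g'}\right]=-N_{gg'}\,\rho Z_{g'}\,, \tag{3.10}
$$

where

$$
N_{gg'}=(m_g^2-m_{g'}^2)^2-2(m_g^2+m_{g'}^2)\,.
$$

In Einstein–Maxwell theory $N_{gg}=-4m_g^2$ and $N_{12}=12\Lambda$, and these remain non-zero for small couplings. Shifting $Z_g$ by multiples of the bracket in (3.10) therefore gives the $\rho Z_gZ_{g'}$ couplings any values we choose. The shift is regular at the horizon and of relative size $\epsilon$.

We choose the off-diagonal coupling to vanish, and write $Z_g=[P/P(\epsilon)]^{1/2}\psi_g$. With diagonal coupling $v_g$, the equation $\Box Z_g=(m_g^2+v_g\rho)Z_g$ becomes

$$
\partial_\rho\!\left[(\rho^2-\epsilon^2)\partial_\rho\psi_g\right]+\left[\frac{\omega^2P^2}{\rho^2-\epsilon^2}-m_g^2L^2+\left(\frac{\lambda}{L^2}-\lambda m_g^2-v_gL^2\right)\rho\right]\psi_g=\mathcal O(\epsilon^2)\,.
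$$

We choose $v_g$ to cancel the last term. Finally, let $x=\rho/\epsilon$, and define $\tilde\omega$ and $\nu$ by

$$
\tilde\omega+\nu=\frac\omega\kappa\,,\qquad\tilde\omega-\nu=\frac{\omega}{\kappa_-}\,,\qquad\text{so that}\qquad\nu=\lambda\omega+\mathcal O(\epsilon^3) \tag{3.11}
$$

for $\omega=\mathcal O(\epsilon)$. Then $\omega P/\epsilon$ agrees with $\tilde\omega+\nu x$ at both horizons, and we arrive at

$$
\partial_x\!\left[(x^2-1)\partial_x\psi_g\right]+\left[\frac{(\tilde\omega+\nu x)^2}{x^2-1}-\nu^2-h_g(h_g-1)\right]\psi_g=\mathcal O(\epsilon^2)\,. \tag{3.12}
$$

The remainder may mix the two fields. It comes from covariant terms that are regular at $x=1$, so it leaves the horizon exponents unchanged. Its relative size at large $x$ is $\epsilon^2x^2$. To this order, the entire EFT enters the throat equation through $h_g$ and $\lambda$.

### 3.3 EFT Corrections to the Zero Damped Modes

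Outside the throat we can set $\omega$ and $\epsilon$ to zero at leading order. The outgoing solutions then become static solutions that decay at infinity. Towards the horizon they are combinations of $\rho^{-h_g}$ and $\rho^{h_g-1}$.

The matrix of coefficients of the $\rho^{-h_g}$ terms is invertible. In Einstein–Maxwell theory this holds because a positive potential admits no static solution that decays at both ends, and small corrections preserve it. We can thus choose the columns of $Z_{\rm out}$ to behave as $x^{-h_g}$ in the throat.

The admixture of the growing solutions $x^{h_g-1}$ is at most of order $\epsilon^{2h_2-1}$, up to logarithms. This is smaller than $\epsilon^2$ because $h_2\simeq\ell\ge2$. The remainder in (3.12) changes the solutions by $\mathcal O(\epsilon^2)$, since variation of parameters leads to the integrals $\int^\infty x^{2-h_g-h_{g'}}{\rm d}x$, which converge.

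With $y=(x-1)/2$, the outgoing solutions are therefore, up to $\mathcal O(\epsilon^2)$,

$$
\psi_g=y^{-h_g}\left(1+\frac1y\right)^{-i(\tilde\omega-\nu)/2}{}_2F_1\!\left(h_g-i\tilde\omega,\;h_g+i\nu;\;2h_g;\;-\frac1y\right). \tag{3.13}
$$

The hypergeometric connection formula at $y\to0$ gives

$$
\hat C_{\rm up}={\rm diag}\,\frac{\Gamma(2h_g)}{\Gamma(h_g-i\tilde\omega)\Gamma(h_g-i\nu)}+\mathcal O(\epsilon^2)\,,\qquad
\hat C_{\rm in}={\rm diag}\,\frac{\Gamma(2h_g)}{\Gamma(h_g+i\tilde\omega)\Gamma(h_g+i\nu)}+\mathcal O(\epsilon^2)\,. \tag{3.14}
$$

For $i\tilde\omega>0$ the matrix $\hat C_{\rm in}$ is invertible, as claimed in Sec. 2.2.

The diagonal entries of $\hat C_{\rm up}$ have simple zeros at $i\tilde\omega=h_g+j$. An $\mathcal O(\epsilon^2)$ matrix perturbation moves the zeros of the determinant by $\mathcal O(\epsilon^2)$. This remains true where the two towers overlap, because the unperturbed matrix is diagonal. Using (3.11), we find

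$$
\boxed{\;\omega_{g,j}^\pm=-i\kappa\,(h_g^\pm+j)\,(1+\lambda\kappa)+\mathcal O(\kappa^3)\,.\;} \tag{3.15}
$$

This holds at every order in the EFT expansion. For operators built from $F$ alone, $h$ and $\lambda$ are given to all orders by (3.8) and (3.5).

At four-derivative order, the shifts at fixed $\kappa$ and $Q$ are

$$
\begin{aligned}
\delta\omega_{g,j}^+&=\frac{4i\kappa^2}{Q}\,(h_g+j)\,(3c_6+2c_7+c_8)+\mathcal O(\kappa^3)\,,\\
\delta\omega_{g,j}^-&=\delta\omega_{g,j}^+-i\kappa\,(1+2\kappa Q)\,\delta h_g^-+\mathcal O(\kappa^3)\,.
\end{aligned} \tag{3.16}
$$

These include the leading non-zero corrections for the polar modes and for $c_6$. In the field-redefinition-invariant basis of [3], $3c_6+2c_7+c_8=d_0+2d_6$.

### 3.4 EFT Corrections to the Amplitudes

Place the source and the observer outside the throat, and write $h=h_2=\ell+\delta h$. Since $y^{-h}\simeq(2\kappa L^2/\rho)^h$ in the matching region, the second column of $Z_{\rm out}$ is

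$$
(2\kappa Q)^h\,[u(r)+\mathcal O(\kappa)]\,.
$$

Here $u$ is the static extremal solution that decays at infinity, normalised to $(L^2/Q\rho)^h$ at the horizon. In the axial sector it reduces to (2.2) when $c=0$. The first column is smaller by about two powers of $\kappa$, so the $g=2$ tower dominates.

For $j\ge2$, each pole of this tower lies close to a $g=1$ pole. In that case $\mathcal A_j$ will mean the sum over the pair, which is not resolved on times $t\sim1/\kappa$.

We integrate (2.5) around a circle of small fixed radius centred on $i\tilde\omega=h+j$, on which (3.14) holds uniformly. We need three facts:

- The residue of $\Gamma(h-i\tilde\omega)$ in $\omega$ is $i\kappa(-1)^j/j!$ at leading order.
- At the pole, $\Gamma(h+i\tilde\omega)=\Gamma(2h+j)$.
- By (3.15), $\sinh(\pi\omega_j/\kappa)=-i(-1)^{\ell+j}\sin\pi\eta_j+\mathcal O(\kappa^2)$, where

$$
\eta_j=\delta h+\lambda\kappa\,(h+j)\,. \tag{3.17}
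$$

Together they give

$$
\boxed{\;\mathcal A_j=(-1)^\ell\,(2\kappa Q)^{2h}\,\frac{\Gamma(h)^2\,\Gamma(2h+j)}{2\pi\,j!\,\Gamma(2h)^2}\,\Big[\sin(\pi\eta_j)\,u(r)\,u(r')^T+\mathcal O(\kappa\eta_j,\kappa^2)\Big].\;} \tag{3.18}
$$

We have not expanded in $\delta h/\kappa Q$, so this holds for any value of that ratio. Dividing by the Einstein–Maxwell amplitude at the same $\kappa$ and $Q$,

$$
\frac{\mathcal A_j}{\mathcal A_j^{\rm EM}}=(\kappa Q)^{2\delta h}\left[1+\frac{\delta h}{2\kappa Q\,(\ell+j)}\right]. \tag{3.19}
$$

Each term has relative corrections of order $\kappa Q$ and $c/Q^2$. The prefactor is close to one unless $\kappa Q$ is exponentially small, which gives (1.1).

For the lowest quadrupole modes, (3.9) gives

$$
\frac{\delta\mathcal A_0^-}{\mathcal A_0^-}\simeq\frac{4\,(4c_7+c_8)}{5\,\kappa Q^3}\,,\qquad\frac{\delta\mathcal A_0^+}{\mathcal A_0^+}=\mathcal O\!\left(\frac{c}{Q^2}\right). \tag{3.20}
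$$

The axial correction is of order one when $\kappa Q\sim|\delta h|$. This is parametrically the temperature at which the EFT tidal forces of [2] become large.

The effect does not depend on the choice of ensemble, since it is present in the ratio of axial to polar amplitudes of a single black hole. It cannot be removed by a local field redefinition, which changes $u$ outside the throat only by $\mathcal O(c/Q^2)$. It is also under control: higher-order operators enter (3.18) through small changes in $h$, $\lambda$ and $u$, and bring no further powers of $1/\kappa$.

## 4 Tests and Applications

### 4.1 Comparison with Published Numerical Results

Chen, Zhang, Cao and Jing [9] computed axial ZDMs of RN in Einstein–Maxwell theory. Their excitation factor $\mathcal B_j$ is the coefficient of $Z_{\rm out}(r)Z_{\rm out}(r')$ in $\mathcal A_j$ when $Z_{\rm out}\sim e^{i\omega r_*}$ at infinity. With this normalisation, $Z_{\rm out}\simeq i^\ell(2\ell-1)!!/(\omega r)^\ell$ for $Q\ll r\ll1/|\omega|$.

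Matching this to (2.2), and setting $\delta h=0$ and $\lambda=2Q$ in (3.18), gives

$$
|\mathcal B_j|\simeq\frac{4^\ell\,(\ell+j)^{2\ell+1}\,\Gamma(\ell)^2\,\Gamma(2\ell+j)}{j!\,\Gamma(2\ell)^2}\left[\frac{\ell+1}{(\ell-1)(2\ell-1)!!}\right]^2(\kappa Q)^{4\ell+1}. \tag{4.1}
$$

This explains the $\kappa^9$ and $\kappa^{13}$ scalings that they observed for $\ell=2$ and $\ell=3$. The coefficients also agree with their Table II at $1-Q/M=10^{-14}$, where $\kappa Q\simeq1.41421\times10^{-7}$:

| $\ell$ | $j$ | Coefficient in (4.1) | Eq. (4.1) | Ref. [9] |
|---|---|---|---|---|
| 2 | 0 | $256/3$ | $1.931\times10^{-60}$ | $1.931\times10^{-60}$ |
| 2 | 1 | $2592$ | $5.865\times10^{-59}$ | $5.865\times10^{-59}$ |
| 3 | 0 | $82.944$ | $7.507\times10^{-88}$ | $7.507\times10^{-88}$ |
| 3 | 6 | $8.3806\times10^{7}$ | $7.585\times10^{-82}$ | $7.585\times10^{-82}$ |

At the same charge, (3.15) gives $iM\omega=2.82842712475\times10^{-7}$ for $\ell=2$, $j=0$. This matches all twelve digits in [9], whereas the leading term alone gives $2.8284263\times10^{-7}$.

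These comparisons test the Einstein–Maxwell limit, including the suppression by $\eta_j$. We have not tested the new EFT terms numerically.

### 4.2 The Late-Time Signal

For small $\eta_j$ the tower can be summed using

$$
\sum_{j\ge0}\frac{\Gamma(2h+j)}{j!}\,e^{-\kappa(h+j)t}=\frac{\Gamma(2h)}{[2\sinh(\kappa t/2)]^{2h}}\,.
$$

The factor $\eta_j$ acts on this sum as $\delta h-\lambda\partial_t$. To leading order in $\kappa Q$ and $c/Q^2$, we find

$$
G(t)\simeq(-1)^\ell\,\frac{\Gamma(h)^2}{2\,\Gamma(2h)}\left[\delta h+2\ell\,\kappa Q\coth\frac{\kappa t}{2}\right]\left[\frac{\kappa Q}{\sinh(\kappa t/2)}\right]^{2h}u(r)\,u(r')^T. \tag{4.2}
$$

The damped modes are exponentially small at these times. The tail from infinity is of order $t^{-2\ell-3}$ [23], and is subleading until $\kappa t\sim\log(1/\kappa Q)$. Eq. (4.2) is therefore the dominant signal.

The throat expansion requires only that $\kappa Q$ and $|\omega|Q$ be small, whatever their ratio. Eq. (4.2) thus extends to $Q\ll t\ll1/\kappa$, where

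$$
G(t)\propto\left(\delta h+\frac{4\ell Q}{t}\right)t^{-2\ell-2\delta h}. \tag{4.3}
$$

For $\delta h=0$ this is the $t^{-2\ell-1}$ tail of extremal RN for data supported outside the horizon [23]. For $\delta h\ne0$, the EFT term takes over at

$$
t_*=\frac{4\ell Q}{|\delta h|}\,,
$$

provided $\kappa t_*\lesssim1$. The exponent then changes by almost a whole unit, however small the coupling.

### 4.3 Corrections from the Standard Model

Integrating out the electron gives the Euler–Heisenberg coefficients $\alpha=e^4/(1440\pi^2m^4)$ and $\beta=7\alpha/4$ [24]. Let $E_H$ be the horizon field, $E_S=m^2/e\gg E_H$ the Schwinger field, and $\alpha_{\rm em}=e^2/4\pi$. Then (3.9) gives

$$
\delta h_2^-=-\frac{\alpha_{\rm em}}{15\pi}\,\frac{\ell(\ell^2-1)}{4\ell^2-1}\left(\frac{E_H}{E_S}\right)^2<0\,.
$$

The two terms in $\eta_j$ now have opposite signs. As the black hole cools, the axial amplitude $\mathcal A_j$ changes sign at

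$$
\kappa_jQ\simeq\frac{|\delta h_2^-|}{2(\ell+j)}\,,
$$

where the mode crosses a Matsubara frequency. For the lowest quadrupole mode, $\kappa_0Q\simeq(\alpha_{\rm em}/150\pi)(E_H/E_S)^2$. This lies far above the scale $\kappa Q\sim1/S$ at which Schwarzian fluctuations matter, where $S$ is the entropy [2].

For $\kappa<\kappa_0$, the axial signal (4.2) passes through zero when $\tanh(\kappa t/2)=\kappa/\kappa_0$. It then has the opposite sign to the Einstein–Maxwell prediction.

## 5 Conclusion

We have obtained the EFT-corrected ZDM frequencies of the RN black hole through order $\kappa^2$, together with the amplitudes of the dominant tower. In Einstein–Maxwell theory these amplitudes are anomalously small, because integer weights place the modes next to zeros of a thermal factor. An EFT shift of the weights removes this suppression.

This answers the question raised in [3]. The shift of scaling dimensions that produces large tidal forces also produces an order-one change in a classical signal outside the black hole. It does so in the same parity sector and at parametrically the same temperature.

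Our analysis covers linear perturbations of static, electrically charged black holes, generated outside the horizon. Data that extend to the horizon can already produce a $t^{-2\ell}$ tail in Einstein–Maxwell theory [23]. Axisymmetric perturbations of Kerr and Kerr–Newman black holes also have integer weights that are shifted by EFT corrections [1, 2]. We expect a similar amplification there, but have not derived it.

## References

[1] G. T. Horowitz, M. Kolanowski, G. N. Remmen and J. E. Santos, *Extremal Kerr black holes as amplifiers of new physics*, arXiv:2303.07358.

[2] G. T. Horowitz, M. Kolanowski, G. N. Remmen and J. E. Santos, *Sudden breakdown of effective field theory near cool Kerr-Newman black holes*, arXiv:2403.00051.

[3] W. L. Boyce and J. E. Santos, *EFT corrections to charged black hole quasinormal modes*, arXiv:2506.10074.

[4] P. A. Cano, M. David and G. van der Velde, *Eikonal quasinormal modes of highly-spinning black holes in higher-curvature gravity: a window into extremality*, arXiv:2509.08664.

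[5] W. L. Boyce and J. E. Santos, *Kerr black hole ringdown in effective field theory*, arXiv:2603.10102.

[6] W. L. Boyce and J. E. Santos, *Amplified EFT corrections near exceptional QNMs*, arXiv:2610.30311.

[7] T. Noumi and S. S. C. Wong, *Extremal Love: tidal/electromagnetic deformability, logarithmic running and the weak gravity conjecture*, arXiv:2601.20962.

[8] P. Lo Chiatto, S. Schenk, N. Wagner and F. Yu, *Zero-damped modes of near-extremal Reissner–Nordström black holes from exact WKB*, arXiv:2609.02816.

[9] C. Chen, X. Zhang, Z. Cao and J. Jing, *Complete quasinormal modes of Type-D black holes. III*, arXiv:2611.24647.

[10] E. S. C. Ching, P. T. Leung, W. M. Suen and K. Young, Phys. Rev. D **52** (1995) 2118.

[11] S. E. Gralla and P. Zimmerman, *Scaling and universality in extremal black hole perturbations*, arXiv:1804.04753.

[12] K. Kubota and H. Motohashi, *Pole skipping, avoided crossing, and resonant excitation in Kerr quasinormal modes near algebraically special frequencies*, arXiv:2605.17840.

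[13] X. Li, H. Yuan and X.-H. Ge, *High-order pole-skipping in near-extremal holography*, arXiv:2607.21386.

[14] M. Dodelson, C. Iossa, R. Karlsson and A. Zhiboedov, *A thermal product formula*, arXiv:2304.12339.

[15] A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, *Black hole scattering from monodromy*, arXiv:1304.3781.

[16] J. Maldacena, D. Stanford and Z. Yang, arXiv:1606.01857; A. Castro et al., *The effects of near-AdS$_2$ backreaction on matter fields*, arXiv:2509.08046.

[17] V. Moncrief, Phys. Rev. D **9** (1974) 2707; Phys. Rev. D **10** (1974) 1057.

[18] S. Chandrasekhar, *The Mathematical Theory of Black Holes*, Oxford University Press (1983), Ch. 5.

[19] A. Zimmerman and Z. Mark, *Damped and zero-damped quasinormal modes of charged, nearly extremal black holes*, arXiv:1512.02247.

[20] Y. Kats, L. Motl and M. Padi, *Higher-order corrections to mass-charge relation of extremal black holes*, arXiv:hep-th/0606100.

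[21] C. Cheung, J. Liu and G. N. Remmen, arXiv:1801.08546; H. S. Reall and J. E. Santos, arXiv:1901.11535.

[22] C. Moreno and O. Sarbach, *Stability properties of black holes in self-gravitating nonlinear electrodynamics*, arXiv:gr-qc/0208090.

[23] O. Sela, *Late-time decay of coupled electromagnetic and gravitational perturbations outside an extremal charged black hole*, arXiv:1609.00397.

[24] W. Heisenberg and H. Euler, Z. Phys. **98** (1936) 714.
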